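\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\real}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Linear Landau damping for the Alber equation:\\ scattering from an unweighted $L^2$ estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Alber equation models inhomogeneities in a random sea. Athanassoulis, Athanassoulis, Ptashnyk and Sapsis proved that its linearisation around a stable spectrum exhibits Landau damping: the force is square integrable in space and time, and the solution approaches a free solution uniformly on phase space. We give a short, self-contained proof. The first statement comes from Plancherel's theorem. The second follows from the same estimate through one identity for truncated Fourier integrals, with no time-weighted estimate of the solution and no resolvent kernel. The argument gives the wave operator in closed form and improves the dependence on the stability constant. It does not need the spectrum to have compact support, and it applies to stable JONSWAP spectra without a cut-off.
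\end{abstract}

\tableofcontents

\section{Introduction}

The linearised Alber equation
\begin{equation}\label{eq:alber}
\begin{aligned}
&\partial_t w+2\pi pk\,\partial_x w
-qi\int_{\lambda,y\in\R}e^{-2\pi i\lambda y}\Big[n\big(x+\tfrac y2,t\big)-n\big(x-\tfrac y2,t\big)\Big]dy\;P(k-\lambda)\,d\lambda=0,\\
&n(x,t)=\int_\R w(x,k,t)\,dk,\qquad w(x,k,0)=w_0(x,k),
\end{aligned}
\end{equation}
governs a small inhomogeneity $w$ on a homogeneous, unidirectional sea state with power spectrum $P$ \cite{Alber}. The real constants $p\neq0$ and $q$ are the dispersion and nonlinearity coefficients of the underlying Schr\"odinger equation.

Athanassoulis, Athanassoulis, Ptashnyk and Sapsis \cite[Theorem 3.4]{AAPS} showed that if $P$ is smooth, compactly supported and satisfies a condition of Penrose type \cite{Penrose}, then the force $\partial_xn$ belongs to $L^2_{x,t}$ and $w$ scatters to free transport in $L^\infty_{x,k}$. Their proof expresses the dispersion function as a Hilbert transform and uses the compact support to invert a Laplace transform. It then differentiates the dispersion function to obtain a time-weighted estimate, and controls two space-time integrals by splitting each into six regions.

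Other arguments are available for the closely related Vlasov and Hartree equations. Time-weighted $L^2$ estimates, in the line of \cite{MV}, are proved on the whole space in \cite[Section 2.3]{BMM}. Pointwise bounds on the resolvent kernel are used in \cite{GNR,Bedrossian} for the Vlasov equation and in \cite{You,Smith} for the Hartree equation. One can also quote the Paley--Wiener theorem on integrable resolvents \cite[Chapter 2]{GLS}, a form of Wiener's lemma, and then argue separately for uniformity in the wavenumber. Each of these routes reaches scattering by showing that the force is absolutely integrable in time, and that is where the effort goes. Lewin and Sabin \cite{LS} work from an unweighted $L^2_{x,t}$ bound instead. They obtain scattering in a Schatten norm, by Strichartz estimates in two dimensions, and this does not control the supremum of $w$.

Here we observe that absolute integrability is not needed. Scattering only asks that the truncated Fourier integral $N(t)=\int_0^te^{-is\tau}\check n(X,\tau)\,d\tau$ of each mode of the density converge, uniformly in $s$. Now $N$ solves a Volterra equation of the same kind as $\check n$, and the plain $L^2$ estimate says that $N(t)-N(t-u)\to0$. Replacing $N(t-u)$ by $N(t)$ turns the Volterra equation into an algebraic equation, which the stability condition allows us to solve.

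The $L^2$ estimate itself is classical. It is the Hardy space argument of Paley and Wiener \cite{PW}, and estimates of this kind appear in \cite{MV,BMM,LS}; we include its proof. Deducing convergence from slow oscillation, and truncating a Laplace integral for that purpose, are familiar in renewal and Tauberian theory \cite{Karlin,Newman,Korevaar}. The contribution of this note is to use these devices in place of the weighted and resolvent estimates, which we have not seen done for Landau damping.

Section~\ref{sec:prelim} reduces \eqref{eq:alber} to a Volterra equation and Section~\ref{sec:main} states the theorem. Two elementary lemmata are recorded in Section~\ref{sec:density}, the theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:appl} treats JONSWAP spectra. No result of \cite{AAPS} is used in the proof.

\section{Mathematical preliminaries}\label{sec:prelim}

\subsection{Definitions and notations}

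We keep the conventions of \cite{AAPS}:
\[
\check u(X)=\int_\R e^{2\pi ixX}u(x)\,dx,\qquad
\mathcal F_{X\to x}[g]=\int_\R e^{-2\pi ixX}g(X)\,dX,\qquad
\tilde u(\omega)=\int_0^\infty e^{-\omega t}u(t)\,dt.
\]
The transform of $w_0$ in both variables is $\check w_0(X,y)$, and $\tilde n$ is the Laplace transform of $\check n$. Norms in $t$ are taken over $(0,\infty)$ unless another interval is shown, and
\[
\|w_0\|_{\Sigma^{r,\infty}}=\sum_{a+b+c+d\leqslant r}\|x^ak^b\partial_x^c\partial_k^dw_0\|_{L^\infty(\R^2)}.
\]
The free propagator is $E(t):w_0(x,k)\mapsto w_0(x-2\pi pkt,k)$.

\begin{definition}[Admissible spectra]\label{def:adm}
A spectrum $P\in L^1(\R)$ is admissible if $\int_\R|y|^{3/2}|\check P(y)|\,dy<\infty$.
\end{definition}

Every $P\in\mathcal S(\R)$ is admissible. For admissible $P$ we have $(1+|y|)\check P\in L^1$, because $\check P$ is bounded; hence $P$ is $C^1$ with bounded derivative. From now on $P$ is admissible and $w_0\in\mathcal S(\R^2)$.

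\subsection{Reformulation of the problem and heuristics}

Let $f(X,k,t)=\int e^{2\pi ixX}w(x,k,t)\,dx$, so that $\check n=\int f\,dk$, and let $f_0$ be the initial value of $f$. In these variables $E(t)$ is multiplication by $e^{4\pi^2ipkXt}$, and \eqref{eq:alber} reads
\[
\partial_tf-4\pi^2ipkXf=B(X,k)\,\check n(X,t),\qquad
B(X,k):=iq\Big[P\big(k+\tfrac X2\big)-P\big(k-\tfrac X2\big)\Big].
\]
Note that $|B(X,k)|\leqslant L|X|$ with $L:=|q|\,\|P'\|_{L^\infty}$. The mild form of the equation is
\begin{equation}\label{eq:mild}
e^{-4\pi^2ipkXt}f(X,k,t)=f_0(X,k)+B(X,k)\,N(X,4\pi^2pkX,t),
\end{equation}
where
\[
N(X,s,t):=\int_0^te^{-is\tau}\check n(X,\tau)\,d\tau.
\]
By a solution of \eqref{eq:alber} we mean $w=\mathcal F_{X\to x}[f]$, where $f$ satisfies \eqref{eq:mild} and $\check n=\int f\,dk$ is continuous in $t$. This includes the smooth solutions considered in \cite{AAPS}.

Solving \eqref{eq:mild} for $f$ and integrating in $k$ gives the Volterra equation
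\begin{equation}\label{eq:volterra}
\check n(X,t)=\check n_f(X,t)+\int_0^th(X,u)\,\check n(X,t-u)\,du,
\end{equation}
whose source (the free-space position density) and kernel are
\begin{equation}\label{eq:nfh}
\begin{aligned}
\check n_f(X,t)&=\int_\R e^{4\pi^2ipkXt}f_0(X,k)\,dk=\check w_0(X,2\pi pXt),\\
h(X,t)&=\int_\R e^{4\pi^2ipkXt}B(X,k)\,dk=2q\sin(2\pi^2pX^2t)\,\check P(2\pi pXt).
\end{aligned}
\end{equation}
Formally, the Laplace transform of $\check n$ is therefore
\begin{equation}\label{eq:F}
F(X,\omega):=\frac{\tilde n_f(X,\omega)}{1-\tilde h(X,\omega)},
\end{equation}
and one expects $N(X,s,t)\to F(X,is)$ as $t\to\infty$. The stability condition of \cite{AAPS} keeps the denominator away from zero.

\begin{definition}[Stability condition]\label{def:stable}
The spectrum $P$ is stable, with constant $\kappa>0$, if
\[
|1-\tilde h(X,\omega)|\geqslant\kappa\qquad\text{for all }X\in\R\text{ and }\real\omega>0.
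\]
\end{definition}

\section{Main results}\label{sec:main}

\begin{theorem}[Linear stability for the Alber equation]\label{thm:main}
Let $P$ be admissible and stable with constant $\kappa$, and let $w$ be the solution of \eqref{eq:alber} with initial data $w_0\in\mathcal S(\R^2)$. Then
\begin{equation}\label{eq:force}
\|\partial_xn\|_{L^2_{x,t}}\leqslant\frac{1}{\kappa\sqrt{|p|}}\,\|w_0\|_{L^2}^{1/2}\|\partial_xw_0\|_{L^2}^{1/2}
\leqslant\frac{\sqrt\pi}{\kappa\sqrt{|p|}}\,\|w_0\|_{\Sigma^{3,\infty}}.
\end{equation}
Moreover, the formula
\begin{equation}\label{eq:W}
\mathbb W(w_0):=w_0+\mathcal F_{X\to x}\big[B(X,k)\,F(X,4\pi^2ipkX)\big]
\end{equation}
defines a linear wave operator with values in $L^\infty(\R^2)$, and
\begin{equation}\label{eq:scatter}
\lim_{t\to\infty}\|w(t)-E(t)\mathbb W(w_0)\|_{L^\infty(\R^2)}=0.
\end{equation}
\end{theorem}

Existence and uniqueness of $w$ are shown in Section~\ref{sec:density}, and the theorem is proved in Section~\ref{sec:proof}.

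\begin{remark}[Relation to the original statement]
In \cite[Theorem 3.4]{AAPS} the spectrum is a compactly supported Schwartz function. The conclusions there are \eqref{eq:scatter} and the bound $\|\partial_xn\|_{L^2_{x,t}}\leqslant C(\kappa+1)\kappa^{-2}\|w_0\|_{\Sigma^{r,\infty}}$ for some large $r$. Since $\kappa^{-1}\leqslant(\kappa+1)\kappa^{-2}$, Theorem~\ref{thm:main} contains that result, with $r=3$. It also removes the support assumption, a possibility raised in \cite[Remark 3.7]{AAPS}. As in \cite{AAPS}, no rate is claimed in \eqref{eq:scatter}; the weighted and resolvent methods remain the way to obtain one.
\end{remark}

\section{Solvability and the free-space position density}\label{sec:density}

\begin{lemma}[Existence and uniqueness]\label{lem:exist}
Equation \eqref{eq:alber} has exactly one solution. Its density $\check n$ is continuous in $(X,t)$, and
\[
|\check n(X,t)|\leqslant e^{At}\|f_0(X,\cdot)\|_{L^1},\qquad A:=2|q|\,\|P\|_{L^1}.
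\]
\end{lemma}

\begin{proof}
By \eqref{eq:nfh}, $h$ and $\check n_f$ are continuous, $|h|\leqslant A$ and $|\check n_f|\leqslant\|f_0(X,\cdot)\|_{L^1}$. The $j$th term of the Neumann series for \eqref{eq:volterra} is thus at most $\|f_0(X,\cdot)\|_{L^1}(At)^j/j!$. The sum is a continuous solution with the stated bound, and it is unique by Gronwall's inequality. Define $f$ by \eqref{eq:mild}. Then $f$ is integrable in $X$, and $\int f\,dk=\check n$ by \eqref{eq:volterra}.
\end{proof}

\begin{lemma}[Bounds for the source and the kernel]\label{lem:scale}
For $X\neq0$, $m\in\{1,2\}$ and $\theta\in\{0,\frac12\}$,
\begin{align}
\int_0^\infty|\check n_f(X,t)|^m\,dt&\leqslant\frac1{2\pi|pX|}\int_\R|\check w_0(X,y)|^m\,dy,\label{eq:source}\\
\int_0^\infty t^\theta|h(X,t)|\,dt&\leqslant\frac{|q/p|}{(2\pi|pX|)^\theta}\int_\R|y|^{1+\theta}|\check P(y)|\,dy.\label{eq:kernel}
\end{align}
\end{lemma}

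\begin{proof}
Substitute $y=2\pi pXt$ in \eqref{eq:nfh}, and use $|\sin(\pi Xy)|\leqslant\pi|Xy|$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $X\neq0$; we omit it from the notation within proofs. By Lemma~\ref{lem:scale}, $\check n_f$ and $h$ are integrable in time. Their Laplace transforms are therefore bounded and continuous on $\real\omega\geqslant0$ and analytic in the interior. In particular $|1-\tilde h|\geqslant\kappa$ on the closed half-plane. So $F$ is also bounded and continuous there, analytic in the interior, and satisfies $|F|\leqslant|\tilde n_f|/\kappa$.

\subsection{The space-time estimate for the force}

\begin{lemma}[$L^2$ estimate]\label{lem:L2}
For $X\neq0$ we have $\|\check n(X,\cdot)\|_{L^2_t}\leqslant\kappa^{-1}\|\check n_f(X,\cdot)\|_{L^2_t}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exist} and \eqref{eq:volterra}, $\tilde n=F$ for $\real\omega>A$. Take $\phi\in C_c^\infty(0,\infty)$. The function $\Phi(\omega)=\int e^{\omega t}\phi(t)\,dt$ is entire, and is $O(|\omega|^{-2})$ in every vertical strip. For $\eta>A$, Parseval's formula and then Cauchy's theorem give
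\[
\int_0^\infty\check n\,\phi\,dt=\frac1{2\pi}\int_\R(F\Phi)(\eta+is)\,ds=\frac1{2\pi}\int_\R(F\Phi)(is)\,ds.
\]
By Cauchy--Schwarz and Plancherel, the right side has modulus at most $\kappa^{-1}\|\check n_f\|_{L^2}\|\phi\|_{L^2}$. Since $\phi$ is arbitrary, the lemma follows.
\end{proof}

Multiply by $2\pi|X|$, square, and integrate in $X$. Using \eqref{eq:source} with $m=2$,
\[
\|\partial_xn\|_{L^2_{x,t}}^2\leqslant\frac1{\kappa^2|p|}\int_{\R^2}2\pi|X|\,|\check w_0(X,y)|^2\,dX\,dy
\leqslant\frac1{\kappa^2|p|}\|w_0\|_{L^2}\|\partial_xw_0\|_{L^2}.
\]
Both $|w_0|$ and $|\partial_xw_0|$ are at most $\|w_0\|_{\Sigma^{3,\infty}}(1+x^2+k^2)^{-1}$, and the last factor has $L^2$ norm $\sqrt\pi$. This proves \eqref{eq:force}.

\subsection{Construction of the wave operator}

Extend $\check n$ and $N$ by zero to negative times.

\begin{lemma}[Convergence of the truncated Fourier integrals]\label{lem:trunc}
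For $X\neq0$, $s\in\R$ and $t\geqslant0$,
\[
\kappa\,|N(X,s,t)-F(X,is)|\leqslant R(X,t),
\]
where
\[
R(X,t):=\int_t^\infty|\check n_f(X,\tau)|\,d\tau+\int_0^\infty\sqrt u\,|h(X,u)|\,\|\check n(X,\cdot)\|_{L^2(t-u,\infty)}\,du.
\]
\end{lemma}

\begin{proof}
Write $N(t)$ for $N(X,s,t)$. Multiply \eqref{eq:volterra} at time $\tau$ by $e^{-is\tau}$ and integrate over $0<\tau<t$:
\[
N(t)=\int_0^te^{-is\tau}\check n_f(\tau)\,d\tau+\int_0^\infty e^{-isu}h(u)\,N(t-u)\,du.
\]
Subtracting $\tilde n_f(is)+\tilde h(is)N(t)$ from both sides gives
\[
\big(1-\tilde h(is)\big)\big(N(t)-F(is)\big)
=-\int_t^\infty e^{-is\tau}\check n_f(\tau)\,d\tau-\int_0^\infty e^{-isu}h(u)\big[N(t)-N(t-u)\big]du.
\]
Now $|1-\tilde h(is)|\geqslant\kappa$, and $|N(t)-N(t-u)|\leqslant\sqrt u\,\|\check n\|_{L^2(t-u,\infty)}$ by Cauchy--Schwarz.
\end{proof}

By \eqref{eq:source} with $m=1$,
\[
\sup_k|B(X,k)F(X,4\pi^2ipkX)|\leqslant\frac{L|X|}{\kappa}\|\check n_f(X,\cdot)\|_{L^1_t}\leqslant\frac{L}{2\pi|p|\kappa}\|\check w_0(X,\cdot)\|_{L^1}.
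\]
This is integrable in $X$, so \eqref{eq:W} defines a bounded function, which depends linearly on $w_0$. Comparing \eqref{eq:W} with \eqref{eq:mild}, and using Lemma~\ref{lem:trunc}, we obtain
\begin{equation}\label{eq:last}
\|w(t)-E(t)\mathbb W(w_0)\|_{L^\infty}
\leqslant\int_\R L|X|\sup_{s\in\R}|N(X,s,t)-F(X,is)|\,dX
\leqslant\frac L\kappa\int_\R|X|\,R(X,t)\,dX.
\end{equation}
By Lemmata~\ref{lem:scale} and \ref{lem:L2}, with $C=C(p,q,P)$,
\[
|X|R(X,t)\leqslant|X|\Big(\|\check n_f\|_{L^1_t}+\|\sqrt t\,h\|_{L^1_t}\|\check n\|_{L^2_t}\Big)
\leqslant C\|\check w_0(X,\cdot)\|_{L^1}+\frac C\kappa\|\check w_0(X,\cdot)\|_{L^2}.
\]
The right side is independent of $t$, and it is integrable in $X$ because $\check w_0\in\mathcal S(\R^2)$. For each $X\neq0$ the tails of $\check n_f\in L^1_t$ and $\check n\in L^2_t$ tend to zero, so $R(X,t)\to0$ by dominated convergence in $u$. Dominated convergence in \eqref{eq:last} now gives \eqref{eq:scatter}. \qed

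\section{Applications}\label{sec:appl}

The JONSWAP spectrum \cite{Hasselmann}, normalised to peak wavenumber $1$, vanishes for $k\leqslant0$ and is given for $k>0$ by
\[
P(k)=\frac{\alpha}{2k^3}\,e^{-\frac54k^{-2}}\,\gamma^{\exp[-(1-\sqrt k)^2/2\delta^2]},\qquad
\delta=\begin{cases}0.07,&k\leqslant1,\\0.09,&k>1,\end{cases}
\]
with $\alpha>0$ and $\gamma\geqslant1$. Its support is unbounded and, when $\gamma>1$, its second derivative jumps at $k=1$. It therefore has to be modified before \cite[Theorem 3.4]{AAPS} can be applied.

It is nevertheless admissible. It is smooth on $(-\infty,1]$ and on $[1,\infty)$, and its derivatives are integrable on both intervals. It is $C^1$ across $k=1$, since $(1-\sqrt k)^2$ vanishes there to second order. Three integrations by parts give $|\check P(y)|\leqslant C(1+|y|)^{-3}$, so $|y|^{3/2}\check P\in L^1$. Hence Theorem~\ref{thm:main} holds for every JONSWAP spectrum that satisfies Definition~\ref{def:stable}, with no cut-off and no smoothing.

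\end{document}
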